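\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-Preemptive Flow-Time with Rejections:\\ A Short Proof of a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online non-preemptive scheduling on unrelated machines to minimize
weighted flow-time, when an $\e$-fraction of the total weight may be rejected.
Gupta, Kumar and Li, and Lucarelli et al., gave deterministic
$O(1/\e^3)$-competitive algorithms for this problem. We give a short,
self-contained proof of their theorem. It rests on one invariant, which compares
the algorithm's queue with that of any slightly faster preemptive schedule. The
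proof also improves the ratio to $O(1/\e^2)$, and we show that this is optimal
for deterministic algorithms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In weighted flow-time scheduling, jobs arrive over time and must be processed on
a set of unrelated machines. Job $j$ is revealed at its release time $r_j$,
together with its weight $w_j$ and its size $p_{ij}$ on each machine $i$. A
schedule that completes $j$ at time $C_j$ pays $w_j(C_j-r_j)$ for it. We want an
online schedule of small total cost that is \emph{non-preemptive}: a job that has
been interrupted is never run again.

No constant competitive ratio is possible, even on one machine, because a burst
of short jobs may arrive just after a long job has started. A faster machine does
not remove this obstacle~\cite{LTST16}. The \emph{rejection model} of Choudhury
et al.~\cite{CDGK18} does. In this model the algorithm may discard jobs, waiting
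or running, that make up an $\e$-fraction of the total weight, while the offline
optimum must complete every job. Gupta, Kumar and Li~\cite{GKL18} and Lucarelli
et al.~\cite{LMTST18w} showed that a ratio of $O(1/\e^3)$ is then achievable.
These are the only proofs we know of, and in both most of the effort goes into
making rejections supply the slack that extra speed supplies in a dual-fitting
argument.

\subsection{Our Results}

Let $D_j$ be the time at which job $j$ departs, either by completing or by being
rejected. Let $\OPT$ be the minimum weighted flow-time of an offline schedule
that completes all jobs and may use both preemption and migration.

\begin{theorem}[Main Theorem]
\label{thm:main}
For every $\e\in(0,1]$ there is a deterministic online non-preemptive algorithm
for unrelated machines such that, at all times, the weight rejected is at most
$\e$ times the weight released, and
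\[
  \sum_j w_j(D_j-r_j)\;\le\;\frac{330}{\e^2}\cdot\OPT .
\]
\end{theorem}

The sum includes the time that rejected jobs spend in the system. So this implies
the main theorem of~\cite{GKL18} in its stronger, departure-time form, and saves
a factor of $1/\e$.

We derive it from a statement about one machine, where job $j$ has size $p_j$.
Below, $F^{\cU}$ is the fractional weighted flow-time of a schedule $\cU$ (see
\S\ref{sec:prelim}), which is at most its weighted flow-time.

\begin{theorem}[Single Machine]
\label{thm:single}
For every $\delta\in(0,1/5]$ there is a deterministic online non-preemptive
algorithm for one machine of unit speed such that, at all times, the weight
rejected is at most $5\delta$ times the weight released, and for every preemptive
schedule $\cU$ of speed $1+\delta$,
\[
  \sum_j w_j(D_j-r_j)\;\le\;2F^{\cU}+\frac{3}{\delta^2}\sum_j w_jp_j .
\]
\end{theorem}

Finally, the dependence on $\e$ in Theorem~\ref{thm:main} cannot be improved.

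\begin{theorem}[Lower Bound]
\label{thm:lower}
Let $0<\e\le 1/12$. Every deterministic online non-preemptive algorithm that
rejects at most an $\e$-fraction of the weight of every input has competitive
ratio $\Omega(1/\e^2)$. This holds on one machine, even if rejected jobs cost
nothing and the offline schedule is non-preemptive.
\end{theorem}

\subsection{Our Techniques}

The single-machine algorithm keeps a queue sorted by \emph{density}
$\rho_j=w_j/p_j$. It runs jobs from the dense end, and rejects jobs from the
other end using a credit earned from new arrivals. Jobs that arrive while the
machine is busy wait in a buffer until it is free. If the buffer becomes too
heavy, the running job is rejected.

We compare the queue with a faster schedule directly, at each point in time. The
total weight of the queue is too weak a quantity for an induction, so we track
its \emph{capped weight}
\[
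  f(y)=\sum_{j\text{ in the queue}}p_j\min(y,\rho_j),
\]
which is what the queue would weigh if all densities were capped at $y$. The
invariant says that, for every cap $y$, this is at most the capped weight left in
the faster schedule, scaled down by its speed, plus the unspent credit. An arrival
earns enough credit to make up for the scaling. Removing a job from either end of
the queue is also easy to check, since $f$ is linear below the smallest density
and constant above the largest. The unspent credit is less than half the weight
of a nonempty queue, so the queue weighs at most twice what the faster schedule
has left.

The invariant requires that the faster schedule not work on jobs that are still
in our buffer. We arrange this by compressing its time axis slightly. For
unrelated machines we follow~\cite{GKL18} in combining a single-machine algorithm
with the greedy dispatch rule of Chadha et al.~\cite{CGKM09} and Anand et
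al.~\cite{AGK12}. We include the short analysis of that rule, so no outside result
is needed.

\subsection{Related Work}

Without augmentation, weighted flow-time has no constant-competitive algorithm
even with preemption on one machine. Bansal and Chan~\cite{BC09} proved this for
deterministic algorithms, and Lindermayr~\cite{Lin26} for randomized ones. With
preemption and speed $1+\e$, Becchetti et al.~\cite{BLMP06} showed that
highest-density-first (HDF) is $O(1/\e)$-competitive on one machine, by comparing
remaining weights at each time. Our comparison is of this local kind. For
unrelated machines, Chadha et al.~\cite{CGKM09} obtained $O(1/\e^2)$ and Anand et
al.~\cite{AGK12} obtained $O(1/\e)$. Chen, Im and Petety~\cite{CIP25} give a
general treatment of the residual-cost potential behind these results.
Lemma~\ref{lem:dispatch} is the dual-fitting argument of~\cite{AGK12}, written
without the linear program, and we claim no novelty for it.

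Both of our rejection rules have precedents. Rejecting the running job after
enough weight has arrived is due to Lucarelli, Thang, Srivastav and
Trystram~\cite{LTST16}, who combined it with extra speed; it is also used
in~\cite{GKL18,LMTST18w}. Rejecting the lowest-priority job out of a budget, as a
substitute for speed, is due to Lucarelli et al.~\cite{LMTST18u}, who obtained
$O(1/\e^2)$ for unit weights. Their weighted algorithm~\cite{LMTST18w} is the
closest to ours. Its budget rule has several cases and extra counters, and its
dual solution keeps departed jobs alive until artificial completion times. Gupta,
Kumar and Li~\cite{GKL18} instead reject jobs on arrival, using two tables of
buckets, and need charging arguments across density classes to bound both the
rejected weight and the dual value. What is new here is the capped-weight
invariant, together with the buffering and time compression that let it apply to
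a non-preemptive schedule. These replace the tables, the charging arguments and
the artificial completion times, and allow a budget rule with a single case.

\section{Definitions and Preliminaries}
\label{sec:prelim}

There are finitely many jobs, and time is continuous. We have $r_j\ge0$, $w_j>0$
and $p_{ij}\in(0,\infty]$, with $p_{ij}$ finite for at least one $i$. For a set
$X$ of jobs, $w(X)$ is its total weight. In the offline schedule, a machine runs
one job at a time and a job runs on one machine at a time. Job $j$ is complete
once $\sum_i \tau_{ij}/p_{ij}=1$, where $\tau_{ij}$ is the time it has spent on
machine $i$.

Sections~\ref{sec:alg}--\ref{sec:speed} concern a single machine. There we write
$\rho_j=w_j/p_j$ and $P=\sum_j w_jp_j$. Throughout, $\delta\in(0,1/5]$ is fixed.

\medskip\noindent\textbf{Fractional weighted flow-time.}
A single-machine schedule $\cS$ of speed $s$ may preempt and idle, does work at
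rate $s$ when busy, and processes no job before its release. If $x_j(t)$ is the
size of $j$ that remains at time $t$, the \emph{remaining weight} and the
\emph{fractional weighted flow-time} of $\cS$ are
\[
  W^{\cS}(t)=\sum_{j:\,r_j\le t}\rho_j\,x_j(t)
  \qquad\text{and}\qquad
  F^{\cS}=\int_0^\infty W^{\cS}(t)\,dt .
\]
When only $W^{\cS}(t)$ is of interest, we allow $\cS$ to leave jobs unfinished.

\section{The Algorithm for a Single Machine}
\label{sec:alg}

The algorithm $\A$ maintains a \emph{buffer} $N$, a \emph{queue} $Q$ and a
\emph{credit} $b$. Initially $N$ and $Q$ are empty and $b=0$. The queue is a list
in non-increasing order of density. The running job belongs to neither $N$ nor
$Q$.

At each time $t$, a job that finishes at $t$ leaves the machine, and the jobs
released at $t$ join $N$. If a job $k$ is still running and $w(N)>w_k/\delta$,
then $\A$ rejects $k$; we say that $k$ is \emph{aborted}. If the machine is now
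free, $\A$ performs the following \emph{round}, which takes no time.
\begin{enumerate}
\item \textbf{Admit.} Move each job $j\in N$ to $Q$, and add $2\delta w_j$ to $b$.
\item \textbf{Trim.} While $Q$ is nonempty and its last job $\ell$ has
  $w_\ell\le 2b$, reject $\ell$, remove it from $Q$, and subtract $w_\ell/2$ from
  $b$.
\item \textbf{Start.} If $Q$ is nonempty, remove its first job and start running
  it.
\end{enumerate}
A started job runs until it finishes or is aborted, so $\A$ is non-preemptive. We
write $a_j\ge r_j$ for the time at which $j$ is admitted, and $N(t)$, $Q(t)$,
$b(t)$ for the state after all the steps at time $t$.

The credit is never negative, and the machine idles only when $N$ and $Q$ are
both empty. If $Q$ is nonempty after a round, then its last job is the one at
which trimming stopped. Since $Q$ and $b$ change only during rounds,
\begin{equation}
  Q(t)\ne\varnothing\quad\Longrightarrow\quad b(t)<w(Q(t))/2 .
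  \label{eq:credit}
\end{equation}

\section{Analysis of the Single-Machine Algorithm}
\label{sec:analysis}

Between its release and its departure, a job is in the buffer, in the queue, or
running. Job $j$ runs for time at most $p_j$, so
\begin{equation}
  \sum_j w_j(D_j-r_j)\;\le\;
  \int_0^\infty w(N(t))\,dt+\int_0^\infty w(Q(t))\,dt+P .
  \label{eq:split}
\end{equation}
We first bound the rejected weight and the buffer term, both of which follow
quickly from the rules. The main step is the bound on the queue in
\S\ref{sec:queue}.

\subsection{Bounding the Rejections and the Buffer}

\begin{lemma}[Rejected Weight]
\label{lem:reject}
At all times, the weight rejected is at most $5\delta$ times the weight released.
\end{lemma}

\begin{proof}
When $k$ is aborted we have $w_k<\delta\,w(N)$, and the round that follows empties
$N$. So each job is in the buffer at no more than one abort, and the aborted
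weight is at most $\delta$ times the weight released. The trimmed weight is twice
the credit spent, and the credit earned is at most $2\delta$ times the weight
released.
\end{proof}

\begin{lemma}[Buffer]
\label{lem:buffer}
$\displaystyle\sum_j w_j(a_j-r_j)=\int_0^\infty w(N(t))\,dt\le P/\delta$.
\end{lemma}

\begin{proof}
Job $j$ is in the buffer during $[r_j,a_j)$, which gives the equality. The buffer
is empty when the machine is idle. While a job $k$ runs, which is for time at
most $p_k$, the buffer weighs at most $w_k/\delta$.
\end{proof}

\subsection{Bounding the Weight of the Queue}
\label{sec:queue}

\begin{lemma}[Queue]
\label{lem:queue}
Let $\cS$ be a schedule of speed at most $1/(1-2\delta)$ that processes no job $j$
before time $a_j$. Then $w(Q(t))\le 2W^{\cS}(t)$ for all $t$.
\end{lemma}

\begin{proof}
Let $x_j$ be the current remaining size of $j$ in $\cS$. For $y\ge0$, define
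\[
  f(y)=\sum_{j\in Q}p_j\min(y,\rho_j),
  \qquad
  g(y)=(1-2\delta)\sum_{j\text{ admitted}}x_j\min(y,\rho_j).
\]
The second sum is over all jobs admitted so far, including those that $\A$ has
since started or rejected. The function $g$ is nonnegative, non-decreasing and
concave. We show that $\A$ maintains the invariant
\begin{equation}
  f(y)\;\le\;g(y)+b\qquad\text{for all }y\ge0 .
  \label{eq:inv}
\end{equation}
It holds whenever $Q$ is empty, and hence initially and while the machine idles.
Three cases remain.

\medskip\noindent\emph{Job $j$ is admitted.}
The left side grows by $z=p_j\min(y,\rho_j)\le w_j$. Since $\cS$ has not yet worked
on $j$, the right side grows by $(1-2\delta)z+2\delta w_j\ge z$.

\medskip\noindent\emph{Job $\ell$ is trimmed.}
For $y\ge\rho_\ell$, the left side drops by $w_\ell$ and the right side by only
$w_\ell/2$, so \eqref{eq:inv} still holds. It also holds at $y=0$, because
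$b\ge0$. All jobs left in $Q$ have density at least $\rho_\ell$, so $f$ is linear
on $[0,\rho_\ell]$. As $g+b$ is concave, the inequality at the two endpoints gives
the inequality on the whole interval.

\medskip\noindent\emph{Job $k$ is started and runs.}
Compare the state just before $k$ leaves $Q$ with the state at any later moment
up to the beginning of the next round. At most $p_k$ time has passed, no job has
been admitted, and $b$ is unchanged. For $y\le\rho_k$, the value $f(y)$ has dropped
by $yp_k$. Meanwhile $\cS$ has done at most $p_k/(1-2\delta)$ work, so $g(y)$ has
dropped by at most $yp_k$, and \eqref{eq:inv} still holds. For $y>\rho_k$, we use
that no job in $Q$ is denser than $k$:
\[
  f(y)=f(\rho_k)\le g(\rho_k)+b\le g(y)+b .
\]

This proves \eqref{eq:inv}. Taking $y$ larger than all densities gives
$w(Q(t))\le W^{\cS}(t)+b(t)$. If $Q(t)$ is nonempty, the lemma follows from
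\eqref{eq:credit}; otherwise it is trivial.
\end{proof}

\section{Comparing with a Faster Schedule}
\label{sec:speed}

The schedule $\cU$ in Theorem~\ref{thm:single} may process a job before $\A$ admits
it, so Lemma~\ref{lem:queue} does not apply to $\cU$ itself. We apply it to a
compressed copy of $\cU$, built separately for each time $T$. Define the set of
\emph{recent} jobs at time $T$ as
\[
  R(T)=\{\,j : r_j\le T<r_j+(a_j-r_j)/\delta\,\}.
\]

\begin{lemma}[Compression]
\label{lem:compress}
For every schedule $\cU$ of speed $1+\delta$ and every $T\ge0$,
\[
  w(Q(T))\le 2W^{\cU}(T)+2w(R(T)).
\]
\end{lemma}

\begin{proof}
The increasing map $\phi(t)=t+\delta(T-t)$ sends $[0,T]$ onto $[\delta T,T]$ and
scales lengths by $1-\delta$. Define a schedule $\cS$ of speed
$\frac{1+\delta}{1-\delta}\le\frac{1}{1-2\delta}$ as follows. If $\cU$ processes a
job $j\notin R(T)$ at time $t\le T$, then $\cS$ processes $j$ at time $\phi(t)$. At
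all other times $\cS$ idles.

Such a job has $r_j\le t\le T$ and is not recent, so
$\phi(t)\ge r_j+\delta(T-r_j)\ge a_j$. Thus Lemma~\ref{lem:queue} applies to $\cS$.
By time $T$, every job outside $R(T)$ has received the same amount of work in
$\cS$ as in $\cU$. Hence $W^{\cS}(T)\le W^{\cU}(T)+w(R(T))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Lemma~\ref{lem:reject} bounds the rejected weight. Job $j$ is recent for a period
of length $(a_j-r_j)/\delta$, so Lemma~\ref{lem:buffer} gives
$\int_0^\infty w(R(T))\,dT\le P/\delta^2$. Integrating Lemma~\ref{lem:compress}
over $T$ and substituting into \eqref{eq:split},
\[
  \sum_j w_j(D_j-r_j)\;\le\;\frac{P}{\delta}+2F^{\cU}+\frac{2P}{\delta^2}+P
  \;\le\;2F^{\cU}+\frac{3P}{\delta^2}. \qedhere
\]
\end{proof}

\section{From One Machine to Unrelated Machines}
\label{sec:unrelated}

We dispatch each job to a machine on arrival, and each machine runs its own copy
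of $\A$. The dispatcher ignores these copies. For each machine $i$, it simulates a
schedule $\cU_i$ of speed $1+\delta$ that rejects nothing and always processes a
densest unfinished job among those dispatched to $i$. Let $\rho_{ij}=w_j/p_{ij}$,
and let $x_k(t)$ be the remaining size of job $k$ in the simulation.

Simultaneous arrivals are handled one at a time. When $j$ arrives, let $J_i$ be
the set of jobs already dispatched to $i$. Among the machines with
$p_{ij}<\infty$, job $j$ goes to a machine $i(j)$ that minimizes
\[
  \alpha_{ij}=w_jp_{ij}+p_{ij}\sum_{k\in J_i}x_k(r_j)\min(\rho_{ij},\rho_{ik}).
\]
Write $\alpha_j$ for this minimum, and put $W_i(t)=W^{\cU_i}(t)$,
$F=\sum_iF^{\cU_i}$ and $P=\sum_j w_jp_{i(j)j}$. The next lemma follows Anand et
al.~\cite{AGK12}. We keep the term $P$ in it because bounding $F$ and $P$ together
is what saves a factor of $1/\e$.

\begin{lemma}[Dispatch]
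\label{lem:dispatch}
$\delta F+P/2\le(2+\delta)\,\OPT$.
\end{lemma}

\begin{proof}
We first compute $\sum_j\alpha_j$. For machine $i$, let
\[
  \Phi_i=\frac12\sum_{k,\ell}x_kx_\ell\min(\rho_{ik},\rho_{i\ell}),
\]
where $k$ and $\ell$ range independently over the jobs dispatched to $i$ so far.
Dispatching $j$ to $i$ raises $\Phi_i$ by $\alpha_j-w_jp_{ij}/2$. While $\cU_i$
processes $k$, which is a densest unfinished job, $\Phi_i$ falls at rate
$(1+\delta)\sum_\ell x_\ell\rho_{i\ell}=(1+\delta)W_i(t)$. Each $\Phi_i$ starts and
ends at zero, so
\begin{equation}
  \sum_j\alpha_j=(1+\delta)F+P/2 .
  \label{eq:sum}
\end{equation}

Next we bound $\alpha_j$. Fix a machine $i$ with $p_{ij}<\infty$ and a time
$t\ge r_j$. In $\alpha_{ij}$, split $x_k(r_j)$ into $x_k(t)$ and
$x_k(r_j)-x_k(t)$. Bound the minimum by $\rho_{ik}$ for the first part and by
$\rho_{ij}$ for the second. Since $\cU_i$ does at most $(1+\delta)(t-r_j)$ work
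during $[r_j,t]$,
\begin{equation}
  \frac{\alpha_j}{p_{ij}}\;\le\;\frac{\alpha_{ij}}{p_{ij}}
  \;\le\;w_j+W_i(t)+(1+\delta)\,\frac{w_j(t-r_j)}{p_{ij}} .
  \label{eq:dual}
\end{equation}
Let $T_{ij}$ be the set of times at which the optimal schedule runs $j$ on $i$
(we may assume it is empty if $p_{ij}=\infty$), and let $F_j^*$ be the flow-time
of $j$ in that schedule. Then $\sum_i|T_{ij}|/p_{ij}=1$ and
$\sum_i|T_{ij}|\le F_j^*$, and $t-r_j\le F_j^*$ for $t\in T_{ij}$. Integrating
\eqref{eq:dual} over $T_{ij}$ and summing over $i$ gives
\[
  \alpha_j\;\le\;(2+\delta)\,w_jF_j^*+\sum_i\int_{T_{ij}}W_i(t)\,dt .
\]
For fixed $i$ the sets $T_{ij}$ are disjoint, so
$\sum_j\alpha_j\le(2+\delta)\OPT+F$. Comparing with \eqref{eq:sum} proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\e/5$, and apply Theorem~\ref{thm:single} on each machine $i$ with
$\cU=\cU_i$. At all times, the weight rejected is at most $\e$ times the weight
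released. Summing the costs over the machines and using Lemma~\ref{lem:dispatch},
\[
  \sum_j w_j(D_j-r_j)\;\le\;2F+\frac{3P}{\delta^2}
  \;\le\;\frac{6}{\delta^2}\Big(\delta F+\frac P2\Big)
  \;\le\;\frac{6(2+\delta)}{\delta^2}\,\OPT
  \;\le\;\frac{330}{\e^2}\,\OPT. \qedhere
\]
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

This section is not needed for Theorem~\ref{thm:main}. A light job is used to
delay a heavier one, and the heavier one then holds up a stream of small jobs.
Prolonging a backlog with such a stream is a standard device
(see, e.g.,~\cite{BC09}).

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\lfloor 1/(6\e)\rfloor\ge2$. The input may end at any moment, so the
algorithm can never have rejected more than $\e$ times the weight released so far.

Release job~1, of size $2$ and weight $1$, at time $0$. The algorithm cannot
reject it, and so starts it at some time $s_1$. At time $s_1+1$, release job~2, of
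size $1$ and weight $K$. Since $\e(1+K)<1$, neither job can be rejected, and the
algorithm starts job~2 at some time $s_2\ge s_1+2$. Now release a \emph{small} job,
of size $1/K^2$ and weight $1$, at each of the times $s_2+q/K^2$ for
$q=1,\dots,K^3$.

The weight released by time $s_2+1$ is at most $3K^2$, and $3\e K^2<K$. So job~2
occupies the machine throughout $[s_2,s_2+1]$. For $1\le t\le K$, by time $s_2+t$
exactly $\lfloor tK^2\rfloor$ small jobs have been released, and at most
$\lfloor tK^2\rfloor-K^2$ have been completed. The total weight of the input is at
most $3K^3$, so at most $3\e K^3\le K^2/2$ small jobs are ever rejected. Hence, at
all times in $[s_2+1,s_2+K]$, at least $K^2/2$ jobs that are never rejected are in
the system. These jobs cost at least $(K-1)K^2/2$.

An offline schedule can run job~2 and every small job as soon as it is released,
at total cost $2K$. This occupies two intervals of total length $K+1$. Run job~1
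in the earliest free interval of length $2$. It passes over at most two gaps, each
shorter than $2$, and so completes by time $K+7$. The ratio is therefore at least
$(K-1)K^2/(6K+14)=\Omega(1/\e^2)$.
\end{proof}

\section{Conclusion}

The deterministic competitive ratio for non-preemptive weighted flow-time with
rejections is $\Theta(1/\e^2)$, both on one machine and on unrelated machines. Our
lower bound reacts to the algorithm's start times, and we do not know whether
randomization gives a better ratio. It would also be interesting to find an
analogue of the invariant \eqref{eq:inv} for the $\ell_p$ norms of flow-time, a
problem left open in~\cite{GKL18}.

\end{document}
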